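# Counting principal bundles on ruled surfaces for every reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mozgovoy computed the generating series of vector bundles on a ruled surface that are semistable with respect to the fibre class. We prove a product formula for every split reductive structure group, including the exceptional and non-simply-laced groups. We also prove a parabolic induction formula for principal bundles on an arbitrary surface, which replaces the use of torsion-free sheaves. Together these give closed formulas for the number of semistable principal bundles on ruled surfaces for all polarizations with $H\cdot K_S\le0$, and on $\mathbb P^2$.

## 1. Introduction

### 1.1 Previous results

Let $S\to C$ be a ruled surface with fibre class $f$. The generating series of $f$-semistable sheaves was found by Göttsche [G] in rank one and by Yoshioka [Y2] in rank two. In arbitrary rank it was conjectured for Hirzebruch surfaces by Manschot [Ma1] and proved by Mozgovoy [Mo, Theorem 1.1], for point counts and virtual Poincaré polynomials. Later work gave closed formulas on $\mathbb P^2$ in every rank [Ma2], an interpretation through intersection cohomology [MM], and formulas predicted by modularity [Al]. All of this concerns $GL_r$, and the proofs rely on Hall algebras and torsion-free sheaves.

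For other groups, the results known to me are local. Kapranov [Kap] counted modifications of a $G$-bundle along a rational curve of *negative* self-intersection and obtained a blow-up formula. His hypothesis excludes the fibres of a ruling. The affine Gindikin–Karpelevich formula [BFK, BKP] counts framed parabolic bundles on $\mathbb P^1\times\mathbb P^1$. I know of no previous formula, for general $G$, for the number of semistable $G$-bundles on a ruled surface or on $\mathbb P^2$.

### 1.2 Notation

Let $k=\mathbb F_q$ have characteristic $p$, and let $\zeta_X(u)$ be the zeta function of a $k$-variety $X$. The *mass* of a groupoid is $\sum 1/|\mathrm{Aut}|$, summed over isomorphism classes.

Let $G\supset B\supset T$ be a split connected reductive group, a Borel subgroup and a split maximal torus. Let $\mathfrak g$ be the Lie algebra, $R^+$ the set of positive roots and $\rho$ their half-sum. Let $\alpha_i$ and $\varpi_i$ ($i\in I$) be the simple roots and the fundamental weights, the latter vanishing on the centre. For $J\subset I$, let $P_J=L_JU_J$ be the standard parabolic subgroup whose Levi factor has simple roots $J$. Put $\pi_1(G)=X_*(T)/(\text{coroot lattice})$, and identify $\pi_1(L_J)\otimes\mathbb R$ with
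$$\mathfrak a_J=\{\lambda\in X_*(T)_{\mathbb R}:\alpha_i(\lambda)=0\text{ for }i\in J\}.$$

Fix a faithful representation $V$ of $G$. Put $(\lambda,\lambda')=\sum_\eta\eta(\lambda)\eta(\lambda')$, summed over the weights of $V$ with multiplicity. For $\alpha\in R^+$ put
$$h_\alpha=\rho(\alpha^\vee),\qquad \ell_\alpha=\tfrac12(\alpha^\vee,\alpha^\vee).$$
The weight of a $G$-bundle $E$ on a smooth projective surface $S$ is
$$\omega(E)=q^{\chi(\mathfrak g_E)/2}\,t^{\kappa(E)},\qquad \kappa(E)=-\mathrm{ch}_2(V_E).$$

If $S$ is ruled or is $\mathbb P^2$, then $E$ has a topological type $c(E)\in\pi_1(G)\otimes N$, where $N=\mathrm{Num}(S)$; see §2. For $\gamma\in\pi_1(L_J)\otimes N$ and a divisor class $D$, the intersection form gives $D\gamma\in\mathfrak a_J$. Together with $(\,,)$ it gives $\gamma^2\in\mathbb Q$. For a nef class $H$ define
$$Z^G_H(c)=\sum_{\substack{E\ \text{slope }H\text{-semistable}\\ c(E)=c}}\frac{\omega(E)}{|\mathrm{Aut}\,E|}.$$
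For a variety $X$ put
$$A_G^X=\prod_{\alpha\in R^+}\prod_{n\ge1}\frac{\zeta_X(q^{-h_\alpha}t^{n\ell_\alpha})}{\zeta_X(q^{-h_\alpha-1}t^{n\ell_\alpha})}.$$
For Levi subgroups we use the same definitions with the restriction of $V$.

Let $C$ be a smooth projective geometrically connected curve of genus $g$. By Siegel's formula (see [H, BD]), every component of $\mathrm{Bun}_G(C)$ has mass
$$b_G=\Big(\frac{|\mathrm{Jac}\,C(k)|}{q-1}\Big)^{\dim Z(G)}\prod_j\zeta_C(q^{e_j}),$$
where the $e_j$ are the exponents of the root system.

### 1.3 New results

**Theorem A.** *Let $S\to C$ be any $\mathbb P^1$-bundle. If $f\cdot c\in\pi_1(G)$ is not the class of a central cocharacter, then $Z_f^G(c)=0$. Otherwise*
$$Z_f^G(c)=q^{\frac{(1-g)\dim G}2}\,t^{-c^2/2}\,b_G\prod_{\alpha\in R^+}\prod_{n\ge1}\frac{\zeta_C(q^{h_\alpha}t^{n\ell_\alpha})\,\zeta_C(q^{1-h_\alpha}t^{n\ell_\alpha})}{\zeta_C(q^{h_\alpha-1}t^{n\ell_\alpha})\,\zeta_C(q^{-h_\alpha}t^{n\ell_\alpha})}.$$
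*This holds in every characteristic. Over $\mathbb C$ the same identity holds for Hodge–Deligne series.*

If the root system is irreducible and simply laced, all $\ell_\alpha$ equal one number $\ell$, and the product telescopes to
$$\prod_{n\ge1}\prod_j\frac{\zeta_C(q^{e_j}t^{n\ell})}{\zeta_C(q^{-e_j}t^{n\ell})}.$$
For $GL_r$ with its standard representation, $\ell=1$ and $e_j=j$. Removing the monomial prefactor and substituting $t\mapsto q^rt$ gives the locally free formula of [Mo, Theorem 1.1]. The torsion-free formula there is equivalent to it by [Y1, Theorem 0.4].

**Theorem B.** *Assume $p>4h-4$, where $h$ is the largest Coxeter number of a simple factor of $G$. Let $S$ be as in Theorem A, and let $H$ be a nef rational class with $H^2>0$ and $H\cdot K_S\le0$. Then*
$$\frac{Z_H^G(c)}{A_G^S}=\sum_{J\subset I}\ \sum_{\substack{\gamma\in\pi_1(L_J)\otimes N\\ \gamma\mapsto c}}q^{\rho(K_S\gamma)}\,\frac{Z_f^{L_J}(\gamma)}{A_{L_J}^S}\prod_{i\in I\setminus J}\big(\mathbf 1_{\alpha_i(f\gamma)>0}-\mathbf 1_{\varpi_i(H\gamma)>0}\big).$$
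*The coefficient of each power of $t$ converges absolutely.*

The right side is explicit by Theorem A. For $g\le1$, every polarization satisfies the hypothesis.

The main additional ingredient holds on every surface and in every characteristic. Reductions and their Levi bundles are defined in §2.

**Theorem C.** *Let $S$ be any smooth projective surface over $k$. Let $\mathfrak u=\mathrm{Lie}\,U_J$, and let $F$ be an $L_J$-bundle with $H^2(S,\mathfrak u_F)=0$. Consider triples consisting of a $G$-bundle $E$, a rational reduction $\sigma$ to $P_J$, and an isomorphism $\iota$ of its Levi bundle with $F$. Then*
$$\sum_{(E,\sigma,\iota)}\frac{\omega(E)}{|\mathrm{Aut}(E,\sigma,\iota)|}=q^{K_S\cdot c_1(\mathfrak u_F)/2}\,\omega(F)\,\frac{A_G^S}{A^S_{L_J}}.$$

Section 8 deduces a closed formula on $\mathbb P^2$. That formula and Theorems B and C are asserted only for point counts.

**Credit for methods.** Studying parabolic bundles on a surface through affine Weyl group functional equations is Kapranov's idea [Kap]. Lemma 3.2 is the Gindikin–Karpelevich computation in geometric form. The factor $A_G^S$ was suggested by Yoshioka's Quot-scheme formula [Y1] and by the Uhlenbeck-space computations in [BFK]. Section 6 is the usual convexity argument of Kempf and Behrend. Section 7 follows the wall-crossing strategy of Yoshioka and Joyce [Y2, J], with Langlands' combinatorial lemma used as in [LR].

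## 2. Conventions

We use two standard facts.

* **Purity** [CS, Theorem 6.13]. On a regular two-dimensional scheme, removing finitely many closed points does not change the category of torsors under a reductive group.
* Torsors under a smooth connected group over a complete local $k$-algebra with finite residue field are trivial, by Lang's theorem and Hensel's lemma.

A *reduction* $\sigma$ of $E$ to $P_J$ is a rational section of $E/P_J$. It is defined outside a finite set. By purity, the induced $L_J$-bundle extends uniquely to $S$. This extension is the *Levi bundle* $F_\sigma$. Reductions of $F_\sigma$ correspond to refinements of $\sigma$.

Suppose $S$ is ruled or is $\mathbb P^2$, so that $\mathrm{Br}(S)=0$. Choose a central extension $\tilde G$ of $G$ by a split torus, with simply connected derived group. Every $G$-bundle $E$ lifts to $\tilde G$. The abelianization of a lift has a first Chern class in $\pi_1(\tilde G)\otimes N$. Its image $c(E)\in\pi_1(G)\otimes N$ is independent of the lift. Moreover $c(F_\sigma)$ maps to $c(E)$, because line bundles are determined outside a finite set.

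Following Ramanathan, $E$ is *$H$-semistable* if $\varpi_i(H\,c(F_\sigma))\le0$ for every $i$ and every reduction $\sigma$ to $P_{I\setminus\{i\}}$.

## 3. Rational curves in the affine Grassmannian

Let $O=k[[x]]$, let $\mathrm{Gr}=LG/L^+G$, and let $z$ be the coordinate on $\mathbb P^1$. By Beauville–Laszlo gluing, a map $v:\mathbb P^1\to\mathrm{Gr}$ is a $G$-bundle $E_v$ on $\mathbb P^1_O$ trivialized on $\mathbb P^1_{k((x))}$. Call $v$ *based* if $v(\infty)=1$.

For based $v$ and a representation $V'$, let $\mathcal V=V'_{E_v}$ and let $\mathcal V_0$ be the trivial lattice. Define
$$\kappa_{V'}(v)=\dim_k H^1(\mathbb P^1_O,\mathcal V(-1))=-\deg(\mathcal V/x^m\mathcal V_0)\qquad(m\gg0).$$
The equality holds because $\mathcal V_0(-1)$ is acyclic and $H^0(\mathcal V(-1))=0$.

Let $d=\kappa_{V'}(v)$. Sections of $\mathcal V$ are constant vectors, and $H^0(\mathcal V)$ has colength at most $d$ in $\mathcal V|_\infty=V'\otimes O$. Since $\det\mathcal V=\det\mathcal V_0$, we get
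$$x^d\mathcal V_0\subset\mathcal V\subset x^{-d\dim V'}\mathcal V_0.\tag{1}$$
Thus the based maps with given $\kappa_V$ inject into the $k$-points of a Quot scheme, and are finite in number.

Put $\omega(v)=q^{-\kappa_{\mathfrak g}(v)/2}t^{\kappa_V(v)}$. In this section $U=U_\emptyset$, and $\mathrm{Gr}_U=LU/L^+U\subset\mathrm{Gr}$.

**Proposition 3.1.**

(a) *Summing over all based maps,*
$$\sum_v\omega(v)=\prod_{\alpha\in R^+}\prod_{n\ge1}\frac{(1-q^{h_\alpha-1}t^{n\ell_\alpha})(1-q^{-h_\alpha}t^{n\ell_\alpha})}{(1-q^{h_\alpha}t^{n\ell_\alpha})(1-q^{1-h_\alpha}t^{n\ell_\alpha})}.$$

(b) *The sum over the based maps with $v(\mathbb P^1\setminus0)\subset\mathrm{Gr}_U$ is $A_G^{\mathrm{Spec}\,k}$.*

### 3.1 Reduction to a simple group

By the Iwasawa decomposition, $\mathrm{Gr}_{G_{sc}}$ maps bijectively to the neutral component of $\mathrm{Gr}_G$ on points over any field. By ind-properness, a map from $\mathbb P^1$ is the same as a $k(z)$-point. So $G$ and $G_{sc}$ have the same based maps. Also $\kappa_{V'}(v)$ is the degree of a determinant line bundle, hence is additive over the simple factors. We may therefore assume that $G$ is simple and simply connected.

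We use the following standard facts about the affine flag variety $\mathrm{Fl}$; see [F, PR]. Let $\tilde I=I\sqcup\{0\}$, and let $a_i$ ($i\in\tilde I$) be the affine simple coroots.

* There are $\mathbb P^1$-bundles $\pi_i:\mathrm{Fl}\to\mathrm{Fl}_i$. The group $\mathrm{Pic}(\mathrm{Fl})$ has a nef basis $\mathcal L_j$ dual to their fibres, and $\bigotimes\mathcal L_j$ is ample. The bundle $\mathcal L_j$ descends to $\mathrm{Fl}_i$ for $i\ne j$, and $\mathcal L_0$ descends to $\mathrm{Gr}$.
* For $u:\mathbb P^1\to\mathrm{Fl}$ put $\deg u=\sum_j\deg(u^*\mathcal L_j)a_j$. The relative tangent bundle $\mathcal T_i$ of $\pi_i$ satisfies $\deg u^*\mathcal T_i=\alpha_i(\deg u)$.
* Each Schubert cell $C_w$ is a simply transitive orbit of a split unipotent group $U_w$, and the $\mathcal L_j$ are $U_w$-equivariant. If $w=w's_i>w'$, then $\pi_i^{-1}\pi_i(C_{w'})=C_{w'}\sqcup C_w$, and $C_{w'}$ is a section of this $\mathbb P^1$-bundle.

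Let $\theta$ be the highest root, $\delta=a_0+\theta^\vee$, and $\nu_\alpha=\ell_\alpha/\ell_\theta$. The real affine coroots are $\pm\alpha^\vee+n\nu_\alpha\delta$. Write $|\beta|$ for the height of $\beta$, so that $|\delta|=h^\vee$ is the dual Coxeter number. Put $[\beta]=q^{-|\beta|}e^\beta$.

The determinant line bundle of $V'$ is the power of $\mathcal L_0$ given by the Dynkin index $\frac12\sum_\eta\eta(\theta^\vee)^2$; see [KNR, F]. This index is $\ell_\theta$ for $V$ and $2h^\vee$ for $\mathfrak g$. Let $\mathrm{ev}$ be the substitution
$$e^{a_i}\mapsto q\ \ (i\in I),\qquad e^\delta\mapsto t^{\ell_\theta}.$$
Then $\mathrm{ev}[\deg u]=\omega(v)$ for every lift $u$ of a based map $v$.

### 3.2 A local integral

Choose trivializations of the $\mathcal L_j$ on the affine space $C_w$; they are unique up to $k^\times$. A point $u\in C_w(k((z)))$ extends to a $k[[z]]$-point of $\mathrm{Fl}$. Put $\mathrm{ord}\,u=\sum n_ja_j$, where $n_j$ is the order of vanishing along $u$ of the trivialization of $\mathcal L_j$. This function is left $U_w(k[[z]])$-invariant. Normalize Haar measure so that $U_w(k[[z]])$ has volume one.

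**Lemma 3.2.** *With the product taken over real coroots,*
$$\int_{C_w(k((z)))}[\mathrm{ord}\,u]\,du=\prod_{\beta>0,\ w\beta<0}\frac{1-q^{-1}e^\beta}{1-e^\beta}.$$

*Proof.* Let $w=w's_i>w'$, and write $C_w=C_{w'}\times\mathbb A^1$ with fibre coordinate $y$. Fix a point $u'$ of $C_{w'}$ with $\mathrm{ord}\,u'=\beta$. The fibre of $\pi_i$ through $u'$ is $\mathbb P^1_{k[[z]]}$. Choose an integral coordinate $y_0$ on it with $u'$ at infinity, and write $y=ay_0+b$.

The vector $\partial/\partial(1/y)$ trivializes $\mathcal T_i$ on $C_{w'}$, so $\mathrm{val}(a)=\alpha_i(\beta)$. The vector $\partial/\partial y$ trivializes $\mathcal T_i$ on $C_w$. At a point $u$ of the fibre it has order $2j-\mathrm{val}(a)$, where $j=\max(0,-\mathrm{val}\,y_0(u))$. Since $\mathrm{ord}\,u-\beta\in\mathbb Za_i$, we obtain $\mathrm{ord}\,u=s_i\beta+ja_i$.

As $dy=q^{-\alpha_i(\beta)}dy_0$, the integral over this fibre is
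$$q^{-|\beta|}e^{s_i\beta}\Big(1+(1-q^{-1})\sum_{j\ge1}e^{ja_i}\Big)=q^{-|\beta|}e^{s_i\beta}\,\frac{1-q^{-1}e^{a_i}}{1-e^{a_i}}.$$
Induction on the length of $w$ finishes the proof. ∎

*Proof of Proposition 3.1(b).* For dominant $\lambda$ and $w=x^\lambda$, the translate $x^{-\lambda}C_w$ is the orbit of the base point under $x^{-\lambda}L^+Ux^\lambda$. These orbits embed in $\mathrm{Gr}$ and exhaust $\mathrm{Gr}_U$.

The maps $\mathbb P^1\setminus0\to U_w$ equal to $1$ at $\infty$ form a set of representatives for $U_w(k[[z]])\backslash U_w(k((z)))$, by dévissage to $\mathbb G_a$. For these maps $\deg u=\mathrm{ord}\,u$, so Lemma 3.2 computes $\sum[\deg u]$. The coroots in the product are $-\alpha^\vee+n\nu_\alpha\delta$ with $\alpha\in R^+$ and $1\le n\le\alpha(\lambda)$. Apply $\mathrm{ev}$ and let all $\alpha(\lambda)$ tend to infinity. ∎

### 3.3 Based maps to the affine flag variety

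Let $\Phi=\sum[\deg u]$, summed over the based maps $u:\mathbb P^1\to\mathrm{Fl}$. Its coefficients are finite. Indeed, for a given degree there are finitely many projections to $\mathrm{Gr}$, and a $G/B$-bundle has finitely many sections of given degree. Put
$$\mu=\prod_{\beta>0\text{ real}}\frac{1-e^\beta}{1-qe^\beta}.$$
Let $\mathrm{ct}$ denote the part of a series supported on $\mathbb Z\delta$. Macdonald's constant term identity, proved by Cherednik [Ch], states that
$$\mathrm{ct}(\mu)=\prod_{\alpha\in R^+}\prod_{n\ge1}\frac{(1-q^{h_\alpha}e^{n\nu_\alpha\delta})^2}{(1-q^{h_\alpha+1}e^{n\nu_\alpha\delta})(1-q^{h_\alpha-1}e^{n\nu_\alpha\delta})}.\tag{2}$$

**Lemma 3.3.** $\Phi=\mu/\mathrm{ct}(\mu)$.

*Proof.* Fix $i\in\tilde I$ and put $y=e^{a_i}$. By homogeneity, the number of maps of a given degree does not depend on the prescribed value at $\infty$. Hence $(q+1)\Phi$ is the sum of $[\deg u]$ over *all* lifts $u$ of based maps $\bar u:\mathbb P^1\to\mathrm{Fl}_i$.

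The lifts of a fixed $\bar u$ are the sections of a Hirzebruch surface, of index $m$ say. A section of self-intersection $n$ has degree $\beta_0+\frac n2a_i$, where $\beta_0$ depends only on $\bar u$ and $\alpha_i(\beta_0)=0$. The numbers of sections are:

* $1$ with $n=-m$;
* a further $q^{m+1}$ with $n=m$;
* $q^{m+2j+1}(1-q^{-2})$ with $n=m+2j$, for each $j\ge1$.

The contribution of $\bar u$, multiplied by $\frac{1-qy}{1-y}$, is therefore
$$[\beta_0]\,q^{m/2}\Big(y^{-m/2}\frac{1-qy}{1-y}+y^{m/2}\frac{1-qy^{-1}}{1-y^{-1}}\Big).$$
This is an $s_i$-invariant polynomial. So the coefficients of $\frac{1-qy}{1-y}\Phi$ are $s_i$-invariant. Since $s_i$ permutes the positive real coroots other than $a_i$, the same holds for $\Phi/\mu$.

The support of $\Phi/\mu$ thus lies in $\sum\mathbb Z_{\ge0}a_i$ and is stable under the affine Weyl group. In any orbit in the support, an element $\beta$ of minimal height satisfies $\alpha_i(\beta)\le0$ for all $i$. A strictly positive combination of the $\alpha_i$ vanishes on all coroots. Hence all $\alpha_i(\beta)=0$, and $\beta\in\mathbb Z\delta$. So $\Phi/\mu$ is a series in $e^\delta$.

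It remains to prove $\mathrm{ct}(\Phi)=1$. Let $u$ be based of degree $n\delta$, with projection $v$ to $\mathrm{Gr}$. Then $u$ defines a $B$-reduction of $E_v|_{x=0}$ whose root line bundles all have degree zero. Hence $V_{E_v}|_{x=0}$ is an iterated extension of trivial line bundles. Base change and Nakayama's lemma give $\kappa_V(v)=0$. Thus $n=0$ and $u$ is constant. ∎

*Proof of Proposition 3.1(a).* For based $v$, let $\Psi_v=\sum[\deg u]$, summed over all lifts $u$ of $v$. By homogeneity,
$$|(G/B)(k)|\,\Phi=\sum_v\Psi_v.\tag{3}$$
We claim that $\Psi_v$ is a rational function, regular at $\mathrm{ev}$, with $\mathrm{ev}\,\Psi_v=\omega(v)$.

By the Grothendieck–Harder theorem, $E_v|_{x=0}$ is induced from $\mathcal O(1)$ by a dominant cocharacter. Its $G/B$-bundle is then stratified by twisted Schubert cells $\mathcal U_w$, with $w$ in the finite Weyl group. Each $\mathcal U_w$ is a unipotent group scheme over $\mathbb P^1$, filtered by line bundles of nonnegative degree. Let $u_w$ be its identity section. The trivializations on $C_w$ are $T$-eigenvectors, so a rational section $u$ of $\mathcal U_w$ satisfies
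$$\deg u=\deg u_w+\sum_{y\in|\mathbb P^1|}\deg(y)\,\mathrm{ord}_y u.$$

Since $H^1(\mathbb P^1,\mathcal U_w)$ is trivial, rational sections surject onto the restricted product of the sets $\mathcal U_w(\hat{\mathcal O}_y)\backslash\mathcal U_w(\mathrm{Frac}\,\hat{\mathcal O}_y)$. The fibres are cosets of $H^0(\mathcal U_w)$. Taking the Euler product of Lemma 3.2 over $\mathbb P^1$ gives
$$\Psi_v=\sum_w|H^0(\mathcal U_w)|\,[\deg u_w]\prod_{\beta>0,\ w\beta<0}\frac{1-q^{-1}e^\beta}{1-qe^\beta}.$$
No denominator vanishes at $\mathrm{ev}$. For $w\ne1$, some $\beta$ in the product is simple, so the term vanishes at $\mathrm{ev}$. The term $w=1$ gives $\omega(v)$. This proves the claim.

Now apply $\mathrm{ev}$ to (3), separately for each power of $e^{a_0}$. The factors of $\mu$ indexed by finite coroots contribute a constant. This constant cancels $|(G/B)(k)|$, as one sees from the coefficient of $t^0$. By Lemma 3.3,
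$$\sum_v\omega(v)=\frac1{\mathrm{ev}\,\mathrm{ct}(\mu)}\prod_{\alpha\in R^+}\prod_{n\ge1}\frac{(1-q^{h_\alpha}t^{n\ell_\alpha})(1-q^{-h_\alpha}t^{n\ell_\alpha})}{(1-q^{1+h_\alpha}t^{n\ell_\alpha})(1-q^{1-h_\alpha}t^{n\ell_\alpha})}.$$
Inserting (2) gives the result. ∎

## 4. Proof of Theorem A

Fix a section $C_0$ of $\pi:S\to C$. On the geometric generic fibre, $E$ is induced from $\mathcal O(1)$ by a dominant cocharacter $\lambda$. If $\lambda$ is central, then $E$ is $f$-semistable. Otherwise the canonical destabilizing reduction is unique, and it is infinitesimally rigid because $\mathfrak g/\mathfrak p$ gives a sum of negative line bundles. It is therefore defined over $k(C)$. So $E$ is $f$-semistable exactly when $\lambda$ is central. This proves the vanishing statement.

Twisting by $\mathcal O(-C_0)$ through the central cocharacter $\lambda$ preserves $\mathfrak g_E$ and $\kappa(E)+c(E)^2/2$. We may thus assume $f\cdot c=0$. Then $c^2=0$, and the semistable bundles are those trivial on the geometric generic fibre.

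Let $E$ be such a bundle and put $E_0=E|_{C_0}$. This bundle lies in the component $C_0\cdot c$ of $\mathrm{Bun}_G(C)$. The trivial bundle defines an open substack $BG\subset\mathrm{Bun}_G(\mathbb P^1)$. Hence, over a dense open subset of $C$, there is a unique isomorphism $E\cong\pi^*E_0$ that is the identity on $C_0$.

Now fix $E_0$. At each closed point $y\in C$, trivialize $E_0$ over $\hat{\mathcal O}_y$. Identify the base change of $(S,C_0)$ with $(\mathbb P^1_{k_y[[x]]},\infty)$. By gluing, pairs $(E,\,E|_{C_0}\cong E_0)$ correspond bijectively to families of based maps $v_y:\mathbb P^1_{k_y}\to\mathrm{Gr}$, almost all constant. These pairs have no nontrivial automorphisms.

For every representation $V'$ we have $\det V'_E=\pi^*\det V'_{E_0}$ and
$$\chi(V'_E)=\chi(\pi^*V'_{E_0})-\sum_y\deg(y)\,\kappa_{V'}(v_y).$$
By Riemann–Roch,
$$\omega(E)=q^{(1-g)\dim G/2}\prod_y\omega(v_y),$$
where $\omega(v_y)$ is formed with $q^{\deg y}$ and $t^{\deg y}$. The Euler product of Proposition 3.1(a) over $C$ is the product in Theorem A. Summing over $E_0$ contributes $b_G$.

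**The complex case.** Here $q$ is replaced by the Hodge–Deligne polynomial of $\mathbb A^1$, and $\zeta_C$ by the generating series of those of the $\mathrm{Sym}^nC$.

Fix $c$, $\kappa$ and $\chi(\mathfrak g_E)$. Restriction to $C_0$ is a representable morphism from the stack of the bundles above to $\mathrm{Bun}_G(C)$. It is of finite type, also over a noetherian base. Indeed, (1) holds over any field and bounds $V_E$, and the $G$-structures on a vector bundle form a scheme of finite type.

Take an open substack $[X/GL_n]$ of finite type in the relevant component of $\mathrm{Bun}_G(C)$, and let $[Y/GL_n]$ be its preimage. Spread everything out over a finitely generated subring of $\mathbb C$, stratifying $Y$ by schemes. Our count was made separately for each $E_0$. So in every finite-field specialization, $|Y(k)|$ equals $|X(k)|$ times one fixed polynomial in $q^{\pm1}$ and the $|\mathrm{Sym}^nC(k)|$.

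Katz's theorem [Kat] says that an integral combination of varieties whose point count vanishes in all such specializations has zero Hodge–Deligne polynomial. This gives the identity over $[X/GL_n]$. The Hodge–Deligne series of the whole stacks are the limits over an exhaustion of the component by such open substacks. ∎

## 5. Proof of Theorem C

Write $P=LU$ for $P_J=L_JU_J$. Choose a cocharacter defining $P$. It filters each representation of $G$. It also gives $U$ an $L$-stable central filtration, whose quotients are vector groups with direct sum $\mathfrak u$.

Let $D=\mathrm{Spec}\,k[[x,z]]$ and let $D^\circ$ be the punctured spectrum. We attach two kinds of invariants to a class $\xi\in H^1(D^\circ,U)$.

*The charge.* For a representation $V'$ of $G$, the module $\Gamma(D^\circ,V'_\xi)$ is filtered. Its associated graded module has finite colength in $\mathrm{gr}\,V'\otimes k[[x,z]]$. Call this colength $\kappa_{V'}(\xi)$.

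If $\kappa_V(\xi)=0$, then $\xi$ is trivial. Indeed, the induced $G$-bundle extends to $D$ by purity, and the filtration extends to a flag of subbundles. Since $G/P$ is closed in the flag variety of $V$, the reduction to $P$ extends. The trivialization of the Levi bundle extends too. So $\xi$ extends to a $U$-torsor on the affine scheme $D$, and such a torsor is trivial.

*The multiplicity.* We define $w(\xi)\in\{1,2,\dots,\infty\}$ by induction on the length of the filtration, starting from $w=1$ for the trivial group. Let $\bar U$ be the quotient of $U$ by the last step, and fix a torsor representing the image $\bar\xi$. Let $n(\xi)$ be the number of isomorphism classes of lifts of this torsor whose underlying $U$-torsor has class $\xi$. Put $w(\xi)=n(\xi)w(\bar\xi)$. The trivial class has $w=1$, because $U(D^\circ)\to\bar U(D^\circ)$ is surjective.

Define the series
$$a^G_J(k;t)=\sum_\xi w(\xi)\,q^{-\kappa_{\mathfrak g}(\xi)/2}\,t^{\kappa_V(\xi)}.$$
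It has constant term $1$. For now its coefficients lie in $[0,\infty]$.

We consider two situations:

1. $Y=S$ and $\mathcal U=F\times^LU$. Put $\chi=\chi(\mathfrak u_F)$.
2. $Y=\mathbb P^1_O$, and $\mathcal U$ is the sheaf of maps to $U$ that equal $1$ along $\infty$. Put $\chi=0$.

In situation 1, trivialize $F$ over each completed local ring.

**Lemma 5.1.** *Let $Q\subset Y$ be a finite set of closed points, disjoint from $\infty$ in situation 2. The groupoid of $\mathcal U$-torsors on $Y\setminus Q$ with prescribed local classes $(\xi_y)_{y\in Q}$ has mass $q^{-\chi}\prod_yw(\xi_y)$.*

*Proof.* The graded pieces of $\mathcal U$ are vector bundles with $H^2=0$. In situation 2 they are sums of copies of $\mathcal O(-1)$. Let $\mathcal N$ be the last piece. The local cohomology sequence gives $H^0(Y\setminus Q,\mathcal N)=H^0(Y,\mathcal N)$, $H^2(Y\setminus Q,\mathcal N)=0$, and
$$0\to H^1(Y,\mathcal N)\to H^1(Y\setminus Q,\mathcal N)\to\bigoplus_{y\in Q}H^1(D_y^\circ,\mathcal N)\to0.$$

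So every $\mathcal U/\mathcal N$-torsor on $Y\setminus Q$ lifts. The isomorphism classes of lifts form a torsor under the middle group, and each lift has automorphism group $H^0(Y,\mathcal N)$. If the given torsor has local classes $\bar\xi_y$, its lifts with local classes $\xi_y$ therefore have mass $q^{-\chi(\mathcal N)}\prod_y n(\xi_y)$. Induction finishes the proof. ∎

By purity, a triple $(E,\sigma,\iota)$ with $\sigma$ regular outside $Q$ is the same as a $\mathcal U$-torsor on $S\setminus Q$. The saturated filtration on $V'_E$ gives
$$\mathrm{ch}(V'_E)=\mathrm{ch}(V'_F)-\sum_y\kappa_{V'}(\xi_y)[y].$$
Riemann–Roch gives $\chi((\mathfrak g/\mathfrak p)_F)-\chi(\mathfrak u_F)=K_S\cdot c_1(\mathfrak u_F)$. Apply Lemma 5.1 and let $Q$ grow. The sum in Theorem C equals
$$q^{K_S\cdot c_1(\mathfrak u_F)/2}\,\omega(F)\prod_{y\in|S|}a_J^G(k_y;t^{\deg y}).\tag{4}$$
It remains to show that $a_J^G=A_G^{\mathrm{Spec}\,k}/A_L^{\mathrm{Spec}\,k}$.

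*The Borel case.* Use situation 2 with $Q=\{x=z=0\}$. A $\mathcal U$-torsor on $\mathbb P^1_{k((x))}$ has a unique trivialization. So $\mathcal U$-torsors on $Y\setminus Q$ are exactly the based maps $v:\mathbb P^1\setminus0\to\mathrm{Gr}_U$. The filtration on $V'_{E_v}(-1)$ shows that $\kappa_{V'}(v)=\kappa_{V'}(\xi)$. Lemma 5.1 and Proposition 3.1(b) give $a^G_\emptyset=A_G^{\mathrm{Spec}\,k}$.

*The general case.* Take $S=\mathbb P^2$, and count $G$-bundles with a reduction to $B$ and a trivialization of its $T$-bundle. We can do this directly, or in two stages through $P$. For each intermediate $L$-bundle $F'$, the bundle $\mathfrak u_{F'}^*\otimes K_S$ is, outside a finite set, an iterated extension of copies of $K_S$. Hence $H^2(\mathfrak u_{F'})=0$, and (4) applies at both stages. We get
$$\prod_{y\in|\mathbb P^2|}a^G_\emptyset(k_y;t^{\deg y})=\prod_{y\in|\mathbb P^2|}a^G_J(k_y;t^{\deg y})\,a^L_\emptyset(k_y;t^{\deg y}).$$
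In particular $a_J^G$ has finite coefficients.

This identity holds over every finite extension of $k$. Suppose $a^G_\emptyset\equiv a^G_Ja^L_\emptyset\pmod{t^m}$ over all these extensions. Points of degree greater than one then contribute equally to both sides modulo $t^{m+1}$. Comparing coefficients of $t^m$ and dividing by the number of rational points gives the congruence modulo $t^{m+1}$. Thus $a_J^G=a^G_\emptyset/a^L_\emptyset$. ∎

## 6. Harder–Narasimhan reductions

Let $S$ be ruled and let $H$ be a nef rational class. For a reduction $\sigma$ to $P_J$, put $\nu_\sigma=H\,c(F_\sigma)\in\mathfrak a_J$. Enlarging $J$ replaces $\nu_\sigma$ by its orthogonal projection. Call $\sigma$ *positive* if $\alpha_i(\nu_\sigma)>0$ for all $i\notin J$. We include the proof of the next lemma because we need nef classes, and because the existence argument is reused in §7.

**Lemma 6.1.**

(a) *Every $E$ has a unique positive reduction with semistable Levi bundle, its HN reduction.*

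(b) *If $\nu_\sigma\in\mathfrak a_I$, then $E$ is semistable if and only if $F_\sigma$ is.*

*Proof.* Let $\sigma'$ be a reduction to $P_{J'}$, and let $\lambda\in\mathfrak a_{J'}$ be dominant and rational. They define a weighted saturated filtration of $V_E$. Its degree $\sum_a a\,H\cdot c_1(\mathrm{gr}^a)$ equals $(\lambda,\nu_{\sigma'})$. Semistability of $E$ says that this degree is always at most $(\lambda,H\,c(E))$.

Let $\sigma$ be a second reduction. Over $k(S)$, the two parabolic subgroups of $\mathrm{Aut}(E)$ contain a common maximal torus. Regard $\lambda$ and $\nu_\sigma$ as rational cocharacters of this torus, and write $\langle\,,\rangle$ for their scalar product there. The filtration induced on $V_{F_\sigma}$ then comes from a reduction of $F_\sigma$. Passing to the associated graded preserves the degree of each step. Saturating can only increase it, because $H$ is nef. If $F_\sigma$ is semistable, we conclude that
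$$(\lambda,\nu_{\sigma'})\le\langle\lambda,\nu_\sigma\rangle.\tag{5}$$

For central $\nu_\sigma$ this proves "if" in (b). For "only if", a destabilizing reduction of $F_\sigma$ refines $\sigma$ and destabilizes $E$.

If $\sigma$ and $\sigma'$ are both HN reductions, (5) gives $|\nu_{\sigma'}|^2\le\langle\nu_{\sigma'},\nu_\sigma\rangle$, and the symmetric inequality also holds. So the two cocharacters coincide, and $\sigma=\sigma'$.

For existence, note that the $H$-degrees of subsheaves of $V_E$ are bounded above. Hence $|\nu_\sigma|^2\le\mathrm{const}\cdot|\nu_\sigma|$ for positive $\sigma$. These vectors lie in a lattice, and the trivial reduction is positive. So we can choose a positive $\sigma$ with $|\nu_\sigma|$ maximal.

Suppose $F_\sigma$ is unstable. Then $\sigma$ has a refinement $\sigma'$ to some $P_{J\setminus\{j\}}$ with $\alpha_j(\nu_{\sigma'})>0$. For small $\varepsilon>0$, the vector $\nu_\sigma+\varepsilon(\nu_{\sigma'}-\nu_\sigma)$ is dominant, and it is closer to $\nu_{\sigma'}$ than $\nu_\sigma$ is. The dominant vector of $\mathfrak a_{J\setminus\{j\}}$ nearest to $\nu_{\sigma'}$ is the projection of $\nu_{\sigma'}$ to the span of a face. It therefore equals $\nu_{\sigma''}$ for a positive coarsening $\sigma''$ of $\sigma'$. By Pythagoras, $|\nu_{\sigma''}|>|\nu_\sigma|$, a contradiction. ∎

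By uniqueness and Galois descent, semistability is preserved by passing to $\bar k$.

**Lemma 6.2.** *Assume $p>4h-4$, and let $H$ be ample with $H\cdot K_S\le0$. Then the Levi bundle $F$ of an HN reduction satisfies $H^2(S,\mathfrak u_F)=0$.*

*Proof.* We use the low height theorem [IMP, Me]. It says that a semistable bundle under a semisimple group, on a polarized smooth projective variety, induces a semistable vector bundle in every representation whose weights $\eta$ satisfy $\eta(2\rho^\vee)<p$.

Decompose $\mathfrak u$ into summands $W$ on which the centre of $L$ acts by a character. A root $\alpha$ of $G$ satisfies
$$|\alpha(2\rho_L^\vee)|\le\sum_{\beta\in R^+}|\alpha(\beta^\vee)|\le2h-2.$$
So the theorem applies to the $L_{ad}$-module $\mathrm{End}\,W$. Thus $\mathrm{End}(W_F)$ is semistable, and hence so is $W_F$. Its slope is positive. Therefore $H^2(W_F)^*=\mathrm{Hom}(W_F,K_S)=0$. ∎

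This is the only use of the hypothesis on $p$.

## 7. Proof of Theorem B

Scale $H$ so that $H\cdot f=1$. Put $H_s=H+sf$ for $0\le s<\infty$, and $H_\infty=f$. The class $H_s$ is ample for $0<s<\infty$, and $H_s\cdot K_S\le0$ for all $s$. We treat all the groups $L_K$, $K\subset I$, at once. Let $\varpi_i^K$ be the fundamental weights of $L_K$.

For $J\subset K$ and $\gamma\in\pi_1(L_J)\otimes N$, let $\gamma_K$ be the induced type for $L_K$. Put $\gamma'=\gamma-\gamma_K\in\mathfrak a_J\otimes N$. For $s<\infty$, expanding $\gamma'$ in the basis $H_s,f$ gives
$$-\tfrac12\gamma'^2=\tfrac12H_s^2\,|f\gamma'|^2-\sum_{i\in K\setminus J}\ell_{\alpha_i}\,\alpha_i(f\gamma)\,\varpi_i^K(H_s\gamma).\tag{6}$$
In particular, $H_s\gamma'=0$ implies $\gamma'^2\le0$. This also holds for $s=\infty$.

Put $\Delta(E)=\kappa(E)+\frac12c(E)^2$. The local charges of §5 are nonnegative. So a reduction of type $\gamma=c(F_\sigma)$ satisfies
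$$\Delta(E)\ge\Delta(F_\sigma)-\tfrac12\gamma'^2.\tag{7}$$

### Step 1: walls

For an $L_K$-bundle $E$, let $\Sigma(E)\subset[0,\infty]$ be the set of $s$ for which $E$ is $H_s$-semistable. It is a closed interval, possibly empty.

Consider the pairs $(\varpi_i^K(H\gamma),\varpi^K_i(f\gamma))$ arising from reductions of $E$ to maximal parabolics. They lie in a lattice. Both coordinates are bounded above, being positive multiples of nef degrees of subsheaves of the adjoint bundle. So finitely many of these pairs dominate all the others. This has the following consequence.

$(*)$ *If $s\in\Sigma(E)$ and $E$ is unstable immediately to one side of $s$, then some reduction to a maximal parabolic has $H_s\gamma'=0$ and destabilizes $E$ everywhere on that side.*

By Lemma 6.1(b), the Levi bundle of this reduction is $H_s$-semistable.

It follows that $\Delta(E)\ge0$ whenever $\Sigma(E)\ne\emptyset$. If $\infty\in\Sigma(E)$, this follows from Theorem A. Otherwise apply $(*)$ at the right endpoint, and use (7) and induction on $|K|$.

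Fix $M>0$. Let $\mathcal W$ consist of $0$, $\infty$, and all $s$ for which there are $J\subset K$, $\gamma$ and $i\in K\setminus J$ with
$$\tfrac12H_s^2|f\gamma'|^2\le M,\qquad \varpi_i^K(f\gamma)\ne0,\qquad\varpi_i^K(H_s\gamma)=0.$$
The first two conditions bound $s$ and leave finitely many values of $f\gamma'$. The third then confines $s$ to a discrete set of rationals. So $\mathcal W$ is finite. By $(*)$, (6) and (7), if $\Delta(E)\le M$ then the endpoints of $\Sigma(E)$ lie in $\mathcal W$.

From now on $s\in\mathcal W$, and $s'$ is a rational point in a component of $[0,\infty]\setminus\mathcal W$ with endpoint $s$.

### Step 2: geometric wall-crossing

A *kernel* is a family of functions $\phi_J^K(\gamma)$, for $J\subset K$, with $\phi_K^K=1$. Kernels form a group under
$$(\phi*\psi)_J^K(\gamma)=\sum_{J\subset J'\subset K}\phi_J^{J'}(\gamma)\,\psi_{J'}^K(\gamma_{J'}).$$
For a family of series $Z^J(\gamma)$ put
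$$(Z*\phi)^K(c)=\sum_{J\subset K}\sum_{\gamma\mapsto c}q^{\rho(K_S\gamma')}\,\phi_J^K(\gamma)\,Z^J(\gamma).$$
This action is associative when the sums converge absolutely. For series of type $c$, write $\equiv$ for equality of all coefficients of $t^n$ with $n\le M-c^2/2$. Define
$$\widehat Z_s^J=\frac{Z_{H_s}^{L_J}}{A^S_{L_J}},\qquad \vartheta_J^K(\gamma)=\prod_{i\in K\setminus J}\mathbf 1_{\alpha_i(H_s\gamma)=0<\alpha_i(H_{s'}\gamma)}.$$

*Claim.* If $\Delta(E)\le M$, then $E$ is $H_s$-semistable if and only if its HN reduction for $H_{s'}$ satisfies $H_s\gamma'=0$.

Suppose the HN reduction satisfies this condition. Its Levi bundle has $\Delta\le M$ by (7), so it is $H_s$-semistable by Step 1. Lemma 6.1(b) shows that $E$ is $H_s$-semistable.

Conversely, let $E$ be $H_s$-semistable. Run the existence proof of Lemma 6.1 for $H_{s'}$ within the class of reductions with $H_s\gamma'=0$. This class is closed under coarsening. Its Levi bundles are $H_s$-semistable and have $\Delta\le M$. If one of them is $H_{s'}$-unstable, Step 1 and $(*)$ provide a destabilizing refinement within the class. So the proof produces an HN reduction within the class. This proves the claim.

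The HN types in the claim are exactly those in the support of $\vartheta$. Also $K_S\cdot c_1(\mathfrak u_F)/2=\rho(K_S\gamma')$. Theorem C and Lemma 6.2 therefore give
$$\widehat Z_s\equiv\widehat Z_{s'}*\vartheta.\tag{8}$$

All coefficients involved are finite. Before division by $A^S_{L_K}$, (8) is an identity of sums of nonnegative terms. So finiteness at $s$ implies finiteness at $s'$. For $s<\infty$, only finitely many $\gamma$ contribute, by (6), so the converse holds too. Finiteness thus propagates from $s=\infty$, where it is Theorem A.

### Step 3: the proposed formula satisfies the same relation

For $r\in[0,\infty]$ define the kernels
$$\tau_r=\prod_{i\in K\setminus J}\mathbf 1_{\alpha_i(H_r\gamma)>0},\qquad \hat\tau_r=\prod_{i\in K\setminus J}\big(-\mathbf 1_{\varpi_i^K(H_r\gamma)>0}\big).$$
Since $\varpi_i^K(\gamma_{J'})=\varpi_i^K(\gamma)$ for $i\notin J'$, we have
$$(\tau_{r'}*\hat\tau_r)_J^K(\gamma)=\prod_{i\in K\setminus J}\big(\mathbf 1_{\alpha_i(H_{r'}\gamma)>0}-\mathbf 1_{\varpi_i^K(H_r\gamma)>0}\big).$$
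If $r'=r$ and this product is nonzero, then
$$|H_r\gamma'|^2=\sum_{i\in K\setminus J}\ell_{\alpha_i}\alpha_i(H_r\gamma)\varpi_i^K(H_r\gamma)\le0.$$
Then every factor vanishes, which forces $J=K$. So $\hat\tau_r=\tau_r^{-1}$.

Put $\Gamma_r=\tau_\infty*\tau_r^{-1}$ and $Y_r=\widehat Z_\infty*\Gamma_r$. Theorem B is the assertion $\widehat Z_0=Y_0$.

*Convergence.* Let $r<\infty$. On the support of $\Gamma_r$, every term on the right of (6), taken at $r$, is nonnegative. The bound $-\gamma'^2/2\le M$ therefore leaves finitely many values of $f\gamma'$. It also bounds each $\varpi_i^K(H_r\gamma)$ from below, because $\alpha_i(f\gamma)>0$ whenever $\varpi_i^K(H_r\gamma)\le0$. These data and $\gamma_K$ determine $\gamma$ up to torsion.

Now $K_S+2H_r$ is a multiple of $f$. Moreover $\rho(H_r\gamma')$ is a strictly positive combination of the $\varpi_i^K(H_r\gamma)$ with $i\in K\setminus J$. By Theorem A, $t^{\gamma^2/2}\widehat Z^J_\infty(\gamma)$ is either zero or a fixed power series. So the sums defining $t^{c^2/2}Y^K_r(c)$ are dominated by convergent geometric series, uniformly in $c$.

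Convolution with $\vartheta$ is a finite sum modulo $\equiv$ if $s<\infty$. If $s=\infty$, its support has $f\gamma'=0$ and all $\varpi_i^K(H\gamma)>0$, so it is again dominated by geometric series. Associativity therefore applies.

*The relation.* Let $\tau_+$ and $\Gamma_+$ be the pointwise limits of $\tau_r$ and $\Gamma_r$ as $r\to s$ from the side of $s'$. Expanding the product that defines $\tau_+$ gives $\tau_+=\vartheta*\tau_s$. Hence
$$\Gamma_+*\vartheta=\tau_\infty*\tau_+^{-1}*\vartheta=\Gamma_s.$$
If $-\gamma'^2/2\le M$, then by (6) the function $r\mapsto\Gamma_r(\gamma)$ can jump only at points of $\mathcal W$. So $\Gamma_+=\Gamma_{s'}$ at such $\gamma$. Since $\gamma'^2\le0$ on the support of $\vartheta$, we obtain
$$Y_s\equiv Y_{s'}*\vartheta.\tag{9}$$

### Step 4: conclusion

Since $\vartheta_K^K=1$, equations (8) and (9) and induction on $|K|$ show that $\widehat Z_s\equiv Y_s$ if and only if $\widehat Z_{s'}\equiv Y_{s'}$. We have $\widehat Z_\infty=Y_\infty$, because $\Gamma_\infty$ is the unit kernel. Passing through the finite set $\mathcal W$ gives $\widehat Z_0\equiv Y_0$. As $M$ was arbitrary, Theorem B follows. ∎

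## 8. The projective plane

Let $b:\hat S\to\mathbb P^2$ be the blow-up of a rational point, with exceptional curve $X$. Let $H$ be the class of a line. Put
$$\Theta_G=\sum_{\lambda\in\text{coroot lattice}}q^{-\rho(\lambda)}\,t^{(\lambda,\lambda)/2}.$$

**Corollary D.** *For every $G$ and $c$,*
$$Z^G_{H}(\mathbb P^2;c)=\frac{Z^G_{b^*H}(\hat S;b^*c)}{A_G^{\mathbb A^1}\,\Theta_G}.$$
*If $p>4h-4$, the numerator is given in closed form by Theorems A and B.*

The displayed relation is a form of Kapranov's blow-up formula [Kap]. What is new is the evaluation of the numerator. We derive the relation in our normalization from Theorem C.

*Proof.* By purity, a bundle $\hat E$ on $\hat S$ determines a bundle $E$ on $\mathbb P^2$ that agrees with it away from $X$. They have the same reductions. So $\hat E$ is $b^*H$-semistable exactly when $E$ is $H$-semistable.

The bundle $E$ is trivial on the formal neighbourhood of the point blown up. By formal gluing, the sum of $\omega(\hat E)/\omega(E)$ over the modifications $\hat E$ of $b^*E$ along $X$ with $c(\hat E)=b^*c(E)$ is a series $\mathcal B$ independent of $E$.

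To compute $\mathcal B$, sum over all $E$ equipped with a reduction to $B$ and a trivialization of its $T$-bundle. The corresponding $T$-bundle on $\hat S$ is induced from $\mathcal O(X)$ by some $\lambda$ in the coroot lattice. We have $H^2(\hat S,\mathcal O(nX))=0$ for all $n$, and $X^2=K_{\hat S}\cdot X=-1$. Theorem C, applied on both surfaces, gives
$$\mathcal B\,A_G^{\mathbb P^2}=\Theta_G\,A_G^{\hat S}.$$
Hence $\mathcal B=\Theta_GA_G^{\mathbb A^1}$.

Finally, $\hat S$ is ruled, and $b^*H$ is nef with $(b^*H)^2=1$ and $b^*H\cdot K_{\hat S}=-3$. So Theorem B applies. ∎
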